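\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title{Stochastic maximal regularity with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

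\begin{document}

\begin{abstract}
Let $p\in(2,\infty)$. We show that a sectorial operator on a UMD space with type $2$ has stochastic maximal $L^p$-regularity for Brownian motion if and only if it has this property for Poisson noise of infinite activity. It then has it for every random measure whose compensator is absolutely continuous in time. The estimates allow power weights and give c\`adl\`ag paths in the trace space, and on $L^q$ we determine the optimal norm for the jump coefficient. As a consequence, local well-posedness and blow-up criteria for semilinear equations in critical spaces extend to L\'evy noise. The proof treats each jump as one step of a time discretization, with a step size adapted to that jump.
\end{abstract}

\keywords{Stochastic maximal regularity, L\'evy noise, random measures, maximal estimates, critical spaces}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

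\section{Introduction}

Much of the theory of nonlinear parabolic SPDEs in scaling-critical spaces rests on one linear estimate: the stochastic convolution gains half a power of the leading operator in $L^p$ (see the survey \cite{AVsurvey}). For Gaussian noise, this estimate is due to Krylov for the heat equation \cite{Kry}, and to van Neerven, Veraar and Weis \cite{NVW12} for operators with a bounded $H^\infty$-calculus on $L^q$. Its structure and its limits are studied in \cite{AVstab,LV,LNVW}, and it is the input of the nonlinear theory of \cite{AV1,AV2}. Exponents $p>2$ and weights in time are what allow that theory to reach the critical space of a given equation.

Much less is available for noise with jumps. Brze\'zniak and Hausenblas \cite{BH} treated $p\in(1,2]$ in real interpolation spaces. For $p\geq2$, Mikulevi\v{c}ius and Pragarauskas \cite{MP} obtained sharp estimates for translation invariant operators on $\R^d$, with the same exponent in time and space, and identified the Besov norm needed for the jump coefficient. See also \cite{CK} for second order equations with variable coefficients. Dirksen \cite{Dir} proved two-sided bounds for $L^q$-valued Poisson integrals and named maximal regularity as their expected application. To our knowledge, the abstract problem for $p>2$ has remained open, and the theory of critical spaces has been extended to L\'evy noise only in the Hilbert space case $p=2$ \cite{BGV}.

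We solve this problem with an idea from numerical analysis. Evangelopoulos-Ntemiris and Veraar \cite{ENV} showed that stochastic maximal regularity is equivalent to its analogue for time-stepping schemes. Their mechanism is that freezing the kernel $Ae^{-(t-s)A}$ over one step causes an error that can be summed without using any cancellation. A jump resembles a time step, since all its noise enters at one instant. We therefore replace each jump by a Brownian increment over an interval that starts at the jump time. The new point is that no grid prescribes the length of this interval. We choose it separately for each jump, in such a way that the error is paid for by the trace norm of the jump. This leads to:
\begin{enumerate}[(a)]
\item the equivalence of Gaussian and jump maximal regularity, for all sectorial operators of angle $<\pi/2$ on UMD spaces with type $2$, with weights in time;
\item a maximal estimate and c\`adl\`ag paths in the trace space, without any functional calculus;
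\item the optimal norm for the jump coefficient on $L^q$;
\item local well-posedness and blow-up criteria for semilinear equations with L\'evy noise in critical spaces.
\end{enumerate}

\subsection{Formulation of the main results}

We work on a filtered probability space satisfying the usual conditions, under the following standing assumption.

\begin{assumption}\label{ass:main}\
\begin{enumerate}[(1)]
\item $X_0$ is a UMD space with type $2$, $A$ is an invertible sectorial operator on $X_0$ of angle $<\pi/2$, and $X_1=D(A)$.
\item $p\in(2,\infty)$ and $\kappa\in[0,\frac p2-1)$.
\item $Z$ is a standard Borel space, and $\mu$ is an integer-valued random measure on $(0,\infty)\times Z$ in the sense of \cite[Section II.1]{JS}, with compensator $\nu_t(dz)\,dt$ for a predictable kernel $\nu$.
\end{enumerate}
\end{assumption}

On bounded time intervals, invertibility can be arranged by shifting $A$. The main example for (3) is a Poisson random measure, for which $\nu_t=\nu$ is a fixed $\sigma$-finite measure. Random intensities are allowed as well. Put $\tmu=\mu-\nu_t(dz)\,dt$, $w_\kappa(t)=t^\kappa$, $X_\theta=[X_0,X_1]_\theta$ and $X_{\theta,q}=(X_0,X_1)_{\theta,q}$. The trace spaces are
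\[
V_0=X_{1-\frac1p,p},\qquad V_\kappa=X_{1-\frac{1+\kappa}p,p},\qquad\text{so that}\quad X_1\hookrightarrow V_0\hookrightarrow V_\kappa\hookrightarrow X_{1/2}.
\]
We study the solution of $du+Au\,dt=\int_Z h(t,z)\,\tmu(dt,dz)$, $u(0)=0$, that is,
\begin{equation}\label{eq:u}
u(t)=\int_{(0,t]\times Z}e^{-(t-s)A}h(s,z)\,\tmu(ds,dz).
\end{equation}
Let $\D$ be the space of strongly predictable $h\colon\Omega\times\R_+\times Z\to V_0$ for which
\begin{equation}\label{eq:D}
\|h\|_\D^p=\E\int_0^\infty\Big(\int_Z\|h\|_{X_{1/2}}^2\,d\nu_t\Big)^{p/2}t^\kappa\,dt
+\E\int_0^\infty\!\!\int_Z\big(t^\kappa\|h\|_{V_0}^p+\|h\|_{V_\kappa}^p\big)\,d\nu_t\,dt
\end{equation}
is finite. The first term plays the role of the Gaussian data norm. The second is the price of the individual jumps. For $\kappa>0$ it contains a part without weight, which cannot be omitted (Lemma \ref{lem:short}). Stochastic maximal regularity for Gaussian noise is recalled in Definition \ref{def:SMR}.

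\begin{theorem}[Characterization of maximal regularity with jumps]\label{thm:equiv}
Let $\mu$ be a Poisson random measure with $\nu(Z)=\infty$. The following are equivalent:
\begin{enumerate}[(1)]
\item $A$ has stochastic maximal $L^p$-regularity;
\item there is a constant $C$ such that for all $h\in\D$ the process \eqref{eq:u} takes values in $X_1$ a.e.\ and
\begin{equation}\label{eq:JMR}
\E\int_0^\infty\|Au(t)\|_{X_0}^p\,t^\kappa\,dt\leq C^p\|h\|_\D^p .
\end{equation}
\end{enumerate}
The implication {\rm(1)}$\Rightarrow${\rm(2)} holds for every $\mu$ as in Assumption \ref{ass:main}, with $C$ independent of $\mu$.
\end{theorem}

Every Gaussian result thus becomes a result for jumps. Combining Theorem \ref{thm:equiv} with \cite[Theorem 3.13]{AVsurvey}, \cite[Theorem 8.2]{LV} and \cite[Theorem 1.1]{NVW12} gives the following.

\begin{corollary}\label{cor:examples}
The estimate \eqref{eq:JMR} holds if $X_0$ is a Hilbert space. It also holds if $X_0$ is isomorphic to a closed subspace of an $L^q$-space with $q\in[2,\infty)$ and $A$ has a bounded $H^\infty$-calculus of angle $<\pi/2$.
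\end{corollary}

Counterexamples transfer too. By \cite{LNVW}, there is an operator on $\ell^2(\ell^4)$ with a bounded $H^\infty$-calculus for which (1) fails. For this operator \eqref{eq:JMR} fails for every Poisson random measure with $\nu(Z)=\infty$.

Nonlinear applications also need a bound that is uniform in time. In \cite{NVW12,ENV} such bounds come from $H^{\sigma,p}$-regularity in time with $\sigma>1/p$, which a process with jumps cannot have. We use Doob's inequality in $L^p(\R_+,w_\kappa;X_0)$ instead.

\begin{theorem}[Maximal estimate in the trace space]\label{thm:max}
Suppose that $A$ has stochastic maximal $L^p$-regularity. For $h\in\D$, the process \eqref{eq:u} has a version that is c\`adl\`ag in $V_\kappa$ on $[0,\infty)$ and in $V_0$ on $(0,\infty)$, and
\[
\E\sup_{t\geq0}\|u(t)\|_{V_\kappa}^p+\E\sup_{t>0}t^\kappa\|u(t)\|_{V_0}^p\leq C^p\|h\|_\D^p,
\]
with $C$ independent of $h$ and $\mu$.
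\end{theorem}

On $L^q$ the norm \eqref{eq:D} can be replaced by an optimal one. Call $f\colon Z\to X_1$ \emph{simple} if it is measurable, takes finitely many values, and $\nu(f\neq0)<\infty$. We identify such an $f$ with the operator $\psi\mapsto\int_Z f\psi\,d\nu$ on $L^2(\nu)$. Elementary integrands are defined in Subsection \ref{ss:jumps}.

\begin{theorem}[The optimal norm on $L^q$]\label{thm:Lq}
Let $\mu$ be a Poisson random measure and $\kappa=0$. Let $X_0$ be isomorphic to a closed subspace of $L^q(\mathcal O)$ with $q\in[2,\infty)$, and let $A$ have a bounded $H^\infty$-calculus of angle $<\pi/2$. With $q_0=\min\{p,q\}$, put
\[
\tn f=\|f\|_{\gamma(L^2(\nu),X_{1/2})}+\|f\|_{L^{q_0}(\nu;X_{1-1/q_0,q_0})}+\|f\|_{L^p(\nu;X_{1-1/p,p})}.
\]
Then for all elementary $h$,
\begin{equation}\label{eq:Lq}
\E\|Au\|_{L^p(\R_+;X_0)}^p+\E\sup_{t\geq0}\|u(t)\|_{V_0}^p\lesssim\E\int_0^\infty\tn{h(t,\cdot)}^p\,dt .
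\end{equation}
No smaller norm can be used: if $f$ is simple and $u_T$ corresponds to $h=\one_{(0,T]}f$, then
\begin{equation}\label{eq:opt}
\sup_{T>0}\frac1T\,\E\|Au_T\|_{L^p(\R_+;X_0)}^p\simeq\tn f^p .
\end{equation}
\end{theorem}

For $p=q$ and $A=1+(-\Delta)^{\alpha/2}$ on $\R^d$, this is the norm of \cite{MP}. For $q<p$ a third norm appears.

Our last main result is Theorem \ref{thm:nonlinear}, on semilinear equations with Wiener and Poisson noise. It gives a unique maximal solution for initial values in the critical space $V_\kappa$, together with two blow-up criteria. As an illustration, Corollary \ref{cor:NS} treats the three-dimensional Navier--Stokes equations in the critical spaces $B^{3/q-1}_{q,p}$, with multiplicative and transport-type jumps of arbitrary size. Quasilinear equations and time-dependent operators are not considered here.

\subsection*{Overview}
Section \ref{sec:prel} collects the tools. Theorem \ref{thm:equiv} is proved in Section \ref{sec:equiv}, Theorem \ref{thm:max} in Section \ref{sec:max}, and Theorem \ref{thm:Lq} in Section \ref{sec:Lq}. Section \ref{sec:nonlinear} is devoted to nonlinear equations.

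\subsection*{Notation}
We abbreviate $\|\cdot\|_\theta=\|\cdot\|_{X_\theta}$ and $\cE=L^p(\R_+,w_\kappa;X_0)$. The spaces $X_\theta$ and $\cE$ are UMD spaces with type $2$. The symbol $\gamma(H,X)$ stands for the $\gamma$-radonifying operators \cite{HNVW2}, and $(\gamma_j)$ for independent standard Gaussian variables, with expectation $\E_\gamma$. In Sections \ref{sec:prel}--\ref{sec:Lq}, the constants in $\lesssim$ and $\simeq$ depend only on $X_0$, $A$ and the exponents.

\section{Preliminaries}\label{sec:prel}

\subsection{Sectorial operators and interpolation}
Put $K(r)=Ae^{-rA}$ for $r>0$ and $K(r)=0$ for $r\leq0$. There is an $M$ such that
\begin{equation}\label{eq:decay}
\|e^{-rA}x\|_0\leq M\|x\|_0,\qquad \|A^2e^{-rA}x\|_0\leq Mr^{-3/2}\|x\|_{1/2},\qquad r>0.
\end{equation}
The second bound follows by interpolating the bounds $r^{-2}$ on $X_0$ and $r^{-1}$ on $X_1$. By the first bound, the nonincreasing function $k_x(r)=\sup_{r'\geq r}\|K(r')x\|_0$ satisfies
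\begin{equation}\label{eq:kx}
\|K(r)x\|_0\leq k_x(r)\leq M\|K(r)x\|_0,\qquad r>0.
\end{equation}
Since the semigroup is exponentially stable, \cite[1.14.5]{Tri} gives
\begin{equation}\label{eq:real}
\|x\|_{X_{\theta,q}}^q\simeq\int_0^\infty r^{(1-\theta)q-1}\|K(r)x\|_0^q\,dr,\qquad \theta\in(0,1),\ q\in[1,\infty).
\end{equation}
In particular, for $s\geq0$ the norm $[x]_s=\|K(\cdot-s)x\|_\cE$ satisfies
\begin{equation}\label{eq:bracket}
[x]_s^p=\int_0^\infty\|K(r)x\|_0^p(s+r)^\kappa\,dr\simeq s^\kappa\|x\|_{V_0}^p+\|x\|_{V_\kappa}^p .
\end{equation}
For $x\in X_1$, the map $s\mapsto K(\cdot-s)x$ is continuous from $[0,\infty)$ to $\cE$.

We will use the maximal theorem in the following dual form, as is done in \cite{NVW12}.

\begin{lemma}\label{lem:dual}
Let $m\in(1,\infty)$ and $0\leq\alpha<m-1$, or let $m=1$ and $\alpha=0$. If $\varphi\colon(0,\infty)^2\to[0,\infty]$ is measurable and nonincreasing in its second variable, then
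\[
\int_0^\infty\Big(\int_0^t\varphi(s,t-s)\,ds\Big)^mt^\alpha\,dt\lesssim\int_0^\infty\Big(\int_0^\infty\varphi(s,r)\,dr\Big)^ms^\alpha\,ds.
\]
\end{lemma}
\begin{proof}
For $m=1$ this is Fubini's theorem. For $m>1$, test against $\psi\geq0$ in $L^{m'}(t^{-\alpha/(m-1)})$. Monotonicity gives $\int_0^\infty\varphi(s,r)\psi(s+r)\,dr\leq\psi^*(s)\int_0^\infty\varphi(s,r)\,dr$, where $\psi^*$ is the uncentered Hardy--Littlewood maximal function. The weight $|t|^{-\alpha/(m-1)}$ belongs to $A_{m'}$, so H\"older's inequality and Muckenhoupt's theorem finish the proof.
\end{proof}

\subsection{Gaussian noise}
Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $H\neq\{0\}$, and put $y(t)=\int_0^te^{-(t-s)A}g(s)\,dW(s)$.

\begin{definition}\label{def:SMR}
The operator $A$ has \emph{stochastic maximal $L^p$-regularity} if for $\alpha=0$ and all progressively measurable $g$,
\begin{equation}\label{eq:SMR}
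\E\|Ay\|^p_{L^p(\R_+,w_\alpha;X_0)}\leq C^p\,\E\|g\|^p_{L^p(\R_+,w_\alpha;\gamma(H,X_{1/2}))}.
\end{equation}
\end{definition}

We need three known facts about this property.
\begin{enumerate}[(G1)]
\item It suffices to check \eqref{eq:SMR} for deterministic $g$, so the probability space plays no role. This follows from the It\^o isomorphism of \cite{NVW07}, applied for fixed $t$.
\item The property does not depend on $H$.
\item The estimate \eqref{eq:SMR} holds for $\alpha=0$ if and only if it holds for $\alpha=\kappa$.
\end{enumerate}
For (G2) and (G3) see \cite[Theorems 3.9 and 7.9]{AVstab}, and \cite[Proposition 4.1 and Theorem 4.3]{ENV} for the present normalization.

\subsection{Jump noise}\label{ss:jumps}
For a predictable set $S\subseteq\Omega\times\R_+\times Z$, consider the random variable $\Lambda(S)=\int\one_S\,d\mu+\iint\one_S\,d\nu_t\,dt$. Call $S$ \emph{small} if it is bounded in time and $\Lambda(S)\in L^p(\Omega)$. A bounded integrand that vanishes off a small set can be integrated against $\tmu$ pathwise. Call $h\in\D$ \emph{elementary} if it takes finitely many values, all in $X_1$, and $\{h\neq0\}$ is small.

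\begin{lemma}\label{lem:dense}
The elementary integrands are dense in $\D$.
\end{lemma}
\begin{proof}
For $h\in\D$ let $Q_n=\{\|h\|_{1/2}\geq1/n,\ \|h\|_{V_0}\leq n,\ t\leq n\}$. The last term of \eqref{eq:D} gives $\E\Lambda(Q_n)<\infty$. Let $\tau_n$ be the first time $\tau$ at which $\Lambda(Q_n\cap\{t\leq\tau\})$ exceeds a given level, chosen so large that $\P(\tau_n<\infty)\leq2^{-n}$. Then $U_n=Q_n\cap\{t\leq\tau_n\}$ is small. By the Borel--Cantelli lemma and dominated convergence, $\one_{U_n}h\to h$ in $\D$. Each $\one_{U_n}h$ is a bounded pointwise limit in $V_0$ of finitely valued predictable maps from $U_n$ to $X_1$. Since $\one_{U_n}\leq n\|h\|_{1/2}$, dominated convergence applies once more.
\end{proof}

The first part of the next lemma is a simple case of Yaroslavtsev's inequalities \cite{Yar}. The second part is classical; see, e.g., \cite[Section 3]{MP}.

\begin{lemma}\label{lem:prob}
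Let $S$ be small, and let $(s_j,z_j)_j$ be the finitely many atoms of $\mu$ in $S$.
\begin{enumerate}[(1)]
\item Let $E$ be a UMD space with type $2$, and let $\Phi$ be bounded, strongly predictable, $E$-valued and zero off $S$. Then for $m\in\{2,p\}$,
\[
\E\Big\|\int\Phi\,d\tmu\Big\|_E^m\lesssim_E\E\,\E_\gamma\Big\|\sum_j\gamma_j\Phi(s_j,z_j)\Big\|_E^m .
\]
\item If $a\geq0$ is predictable and zero off $S$, then with $m=p/2$,
\[
\E\Big(\int a\,d\mu\Big)^m\lesssim\E\Big(\iint a\,d\nu_t\,dt\Big)^m+\E\iint a^m\,d\nu_t\,dt.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $L_t=\int_{(0,t]\times Z}\Phi\,d\tmu$, and take a partition $(t_k)$ of a time interval containing $S$. The UMD property gives $\E\|L_\infty\|^m\lesssim\E\,\E_\epsilon\|\sum_k\epsilon_k(L_{t_k}-L_{t_{k-1}})\|^m$ with Rademacher variables $\epsilon_k$. Let the mesh tend to zero. The compensator part of $L$ is continuous and of finite variation, so by type $2$ its contribution tends to zero pathwise. Eventually, each interval contains at most one $s_j$. All terms are dominated by $(\Lambda(S)\sup\|\Phi\|)^m$. We obtain the claim with $\epsilon_j$ in place of $\gamma_j$, and Gaussian averages dominate Rademacher averages.

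(2) We may assume that $a$ is bounded. With $\Sigma_t=\int_{(0,t]\times Z}a\,d\mu$ we have
\[
\Sigma_\infty^m=\int\big((\Sigma_{t-}+a)^m-\Sigma_{t-}^m\big)\,d\mu\lesssim\int\big(\Sigma_{t-}^{m-1}a+a^m\big)\,d\mu .
\]
Take expectations, replace $\mu$ by its compensator, and use $\Sigma_{t-}\leq\Sigma_\infty$. Young's inequality allows us to absorb the finite quantity $\E\Sigma_\infty^m$.
\end{proof}

For $m=2$, part (1) and type $2$ give the usual bound $\E\|\int\Phi\,d\tmu\|^2\lesssim\E\iint\|\Phi\|^2d\nu_t\,dt$, by which the integral extends. Since $\kappa<\frac p2-1$, H\"older's inequality yields $\E\int_0^t\int_Z\|h\|_0^2\,d\nu_s\,ds\leq C_t\|h\|_\D^2$. Hence \eqref{eq:u} is well defined, and $h\mapsto u(t)$ is continuous from $\D$ to $L^2(\Omega;X_0)$.

\section{Equivalence of Gaussian and jump maximal regularity}\label{sec:equiv}

\subsection{A step size for each jump}
Let $s\geq0$ and $x\in X_1\setminus\{0\}$. We define $\delta=\delta(s,x)>0$ by
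\begin{equation}\label{eq:delta}
\delta^{1-\frac p2}(s+\delta)^\kappa\|x\|_{1/2}^p=[x]_s^p .
\end{equation}
Because $\kappa<\frac p2-1$, the left-hand side decreases strictly from $\infty$ to $0$ as a function of $\delta$. Thus $\delta$ exists, is unique, and depends continuously on $s$. Put
\[
\varphi_{s,x}(r)=k_x(r)^2\one_{(0,2\delta]}(r)+\frac{\delta^2\|x\|_{1/2}^2}{(\delta+r)^3},\qquad r>0,
\]
and $\varphi_{s,x}(r)=0$ if $r\leq0$ or $x=0$. This function is nonincreasing on $(0,\infty)$.

\begin{lemma}\label{lem:phi}
Uniformly in $s\geq0$ and $x\in X_1\setminus\{0\}$,
\begin{gather}
\int_0^\infty\varphi_{s,x}(r)\,dr\lesssim\|x\|_{1/2}^2,\qquad
\int_0^\infty\varphi_{s,x}(r)^{p/2}(s+r)^\kappa\,dr\lesssim[x]_s^p,\label{eq:phi1}\\
\frac{\|x\|_{1/2}^2}\delta\one_{(0,\delta]}(r)+\frac1\delta\int_0^\delta\|K(r)x-K(r-\sigma)x\|_0^2\,d\sigma\lesssim\varphi_{s,x}(r),\qquad r\in\R.\label{eq:phi2}
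\end{gather}
\end{lemma}
\begin{proof}
Let $b=2\kappa/(p-2)\in[0,1)$. For $r\in(0,2\delta]$ we have $s+r\geq\frac r{2\delta}(s+\delta)$, and therefore $\int_0^{2\delta}(s+r)^{-b}\,dr\lesssim\delta(s+\delta)^{-b}$. By \eqref{eq:kx}, H\"older's inequality and \eqref{eq:delta},
\begin{equation}\label{eq:near}
\int_0^{2\delta}k_x(r)^2\,dr\lesssim[x]_s^2\Big(\int_0^{2\delta}(s+r)^{-b}\,dr\Big)^{1-\frac2p}\lesssim[x]_s^2\,\delta^{1-\frac2p}(s+\delta)^{-\frac{2\kappa}p}=\|x\|_{1/2}^2 .
\end{equation}
As $\int_0^\infty\delta^2(\delta+r)^{-3}\,dr=\frac12$, the first bound in \eqref{eq:phi1} follows.

In the second bound, the term with $k_x$ contributes at most a multiple of $[x]_s^p$, by \eqref{eq:kx}. For the other term we use $s+r\leq(s+\delta)(1+r/\delta)$ and \eqref{eq:delta}:
\[
\int_0^\infty\frac{\delta^p\|x\|_{1/2}^p}{(\delta+r)^{3p/2}}(s+r)^\kappa\,dr\leq\delta^{1-\frac p2}(s+\delta)^\kappa\|x\|_{1/2}^p\int_0^\infty(1+\xi)^{\kappa-\frac{3p}2}\,d\xi\lesssim[x]_s^p .
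\]

It remains to prove \eqref{eq:phi2}. Both sides vanish for $r\leq0$. For $r\in(0,2\delta]$, \eqref{eq:near} bounds the left-hand side by a multiple of $k_x(r)^2+\delta^{-1}\|x\|_{1/2}^2$, and $\delta^{-1}\leq27\delta^2(\delta+r)^{-3}$. For $r>2\delta$ and $\sigma\in(0,\delta)$, \eqref{eq:decay} gives
\[
\|K(r)x-K(r-\sigma)x\|_0\leq\int_{r-\sigma}^r\|A^2e^{-\xi A}x\|_0\,d\xi\leq M\delta\,(r/2)^{-3/2}\|x\|_{1/2},
\]
and $r\geq\frac23(\delta+r)$.
\end{proof}

\subsection{Gaussian maximal regularity implies jump maximal regularity}
We begin with deterministic jump times. The comparison in the next proof is the one that \cite[Section 3.3]{ENV} uses for the exponential Euler scheme. Here the steps have the lengths \eqref{eq:delta} and may overlap, so each receives its own Brownian motion.

\begin{proposition}\label{prop:compare}
Suppose that $A$ has stochastic maximal $L^p$-regularity. For all $n$, all $s_1,\dots,s_n\geq0$ and all $x_1,\dots,x_n\in X_1$,
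\[
\E_\gamma\Big\|\sum_{j=1}^n\gamma_jK(\cdot-s_j)x_j\Big\|_\cE^p\lesssim\int_0^\infty\Big(\sum_{j=1}^n\varphi_{s_j,x_j}(t-s_j)\Big)^{p/2}t^\kappa\,dt .
\]
\end{proposition}
\begin{proof}
We may assume $x_j\neq0$. Write $\delta_j=\delta(s_j,x_j)$, $I_j=(s_j,s_j+\delta_j]$, and $\Psi(t)=\sum_j\varphi_{s_j,x_j}(t-s_j)$. Let $W=(W_j)$ be a cylindrical Brownian motion on $\ell^2_n$, and realize the Gaussian variables as $\gamma_j=\delta_j^{-1/2}\int_{I_j}dW_j$. Define $g(t)\in\gamma(\ell^2_n,X_{1/2})$ by $g(t)e_j=\delta_j^{-1/2}\one_{I_j}(t)x_j$, and let $y$ be its stochastic convolution.

Since $X_{1/2}$ has type $2$, \eqref{eq:phi2} gives
\[
\|g(t)\|^2_{\gamma(\ell^2_n,X_{1/2})}\lesssim\sum_j\delta_j^{-1}\one_{I_j}(t)\|x_j\|_{1/2}^2\lesssim\Psi(t).
\]
We may regard $g$ as acting on $\ell^2$, so the constant in \eqref{eq:SMR} does not depend on $n$. By (G1)--(G3), $\E\|Ay\|_\cE^p\lesssim\int_0^\infty\Psi(t)^{p/2}t^\kappa\,dt$.

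For each $t>0$ we have
\[
\sum_j\gamma_jK(t-s_j)x_j-Ay(t)=\sum_j\delta_j^{-1/2}\int_{I_j}\big(K(t-s_j)-K(t-s)\big)x_j\,dW_j(s).
\]
This is a Wiener integral of a deterministic function. By the Kahane--Khintchine inequality, type $2$ and \eqref{eq:phi2}, its $p$-th moment in $X_0$ is at most a multiple of
\[
\Big(\sum_j\frac1{\delta_j}\int_0^{\delta_j}\|K(t-s_j)x_j-K(t-s_j-\sigma)x_j\|_0^2\,d\sigma\Big)^{p/2}\lesssim\Psi(t)^{p/2}.
\]
Integrate against $t^\kappa\,dt$ and use the triangle inequality.
\end{proof}

\begin{proof}[Proof of {\rm(1)}$\Rightarrow${\rm(2)} in Theorem \ref{thm:equiv}]
By Lemma \ref{lem:dense}, the continuity of $h\mapsto u(t)$ and the closedness of $A$, we may assume that $h$ is elementary. The $\cE$-valued integrand $\Phi(s,z)=K(\cdot-s)h(s,z)$ is bounded and strongly predictable, and $Au=\int\Phi\,d\tmu$ in $\cE$. Apply Lemma \ref{lem:prob}(1) in $\cE$, and then Proposition \ref{prop:compare} for each fixed $\omega$. This gives
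\[
\E\|Au\|_\cE^p\lesssim\int_0^\infty\E\Big(\int\varphi_{s,h(s,z)}(t-s)\,\mu(ds,dz)\Big)^{p/2}t^\kappa\,dt .
\]
For fixed $t$, the inner integrand is predictable. By Lemma \ref{lem:prob}(2), the right-hand side is at most a multiple of $T_1+T_2$, where
\begin{align*}
T_1&=\E\int_0^\infty\Big(\int_0^t\!\int_Z\varphi_{s,h(s,z)}(t-s)\,\nu_s(dz)\,ds\Big)^{p/2}t^\kappa\,dt,\\
T_2&=\E\int_0^\infty\!\!\int_Z\int_0^\infty\varphi_{s,h(s,z)}(r)^{p/2}(s+r)^\kappa\,dr\,\nu_s(dz)\,ds.
\end{align*}
To $T_1$ we apply Lemma \ref{lem:dual} pathwise, with $m=p/2$, $\alpha=\kappa$ and $\varphi(s,r)=\int_Z\varphi_{s,h(s,z)}(r)\,\nu_s(dz)$. The first bound in \eqref{eq:phi1} then shows that $T_1$ is controlled by the first term of \eqref{eq:D}. The second bound in \eqref{eq:phi1} and \eqref{eq:bracket} show that $T_2$ is controlled by the second term.
\end{proof}

\subsection{Jump maximal regularity implies Gaussian maximal regularity}
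The converse follows from the central limit theorem.

\begin{proof}[Proof of {\rm(2)}$\Rightarrow${\rm(1)} in Theorem \ref{thm:equiv}]
By (G1)--(G3) and density, it is enough to prove \eqref{eq:SMR} with $\alpha=\kappa$, $H=\R$, and a deterministic step function $g\colon\R_+\to X_1$ of bounded support. Choose $Z_n\subseteq Z$ with $0<\lambda_n=\nu(Z_n)<\infty$ and $\lambda_n\to\infty$. Let $u_n$ correspond to $h_n=\lambda_n^{-1/2}\one_{Z_n}g$. Then
\[
\|h_n\|_\D^p=\|g\|^p_{L^p(\R_+,w_\kappa;X_{1/2})}+O(\lambda_n^{1-p/2}).
\]
Fix $t>0$ and a bounded real-linear functional $x^*$ on $X_0$. The function $\psi(s)=x^*(K(t-s)g(s))$ is bounded, and
\[
\E e^{ix^*(Au_n(t))}=\exp\Big(\lambda_n\int_0^t\big(e^{i\lambda_n^{-1/2}\psi}-1-i\lambda_n^{-1/2}\psi\big)\,ds\Big)\to\exp\Big(-\frac12\int_0^t\psi^2\,ds\Big)=\E e^{ix^*(Ay(t))}.
\]
Thus all finite-dimensional projections of $Au_n(t)$ converge in law to those of $Ay(t)$. These variables take values in one separable subspace, on which the norm is a supremum of countably many functionals. Hence $\E\|Ay(t)\|_0^p\leq\liminf_n\E\|Au_n(t)\|_0^p$. Fatou's lemma and \eqref{eq:JMR} now give \eqref{eq:SMR}.
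\end{proof}

\subsection{The role of the weight}
For Gaussian noise, (G3) allows one to insert the same weight on both sides of the estimate. With jumps this is false.

\begin{lemma}\label{lem:short}
Let $\mu$ be a Poisson random measure, let $f$ be simple, and let $u_T$ correspond to $h=\one_{(0,T]}f$. Then
\[
\liminf_{T\downarrow0}\frac1T\,\E\|Au_T\|_\cE^p\geq\int_Z[f(z)]_0^p\,\nu(dz)\simeq\|f\|^p_{L^p(\nu;V_\kappa)}.
\]
\end{lemma}
\begin{proof}
Let $Q=\{f\neq0\}$; we may assume $\nu(Q)>0$. With probability $T\nu(Q)e^{-T\nu(Q)}$ there is exactly one atom $(s,z)$ in $(0,T]\times Q$, and $z$ then has law $\nu|_Q/\nu(Q)$. On this event $Au_T=K(\cdot-s)f(z)+O(T)$ in $\cE$. Moreover, $K(\cdot-s)f(z)\to K(\cdot)f(z)$ in $\cE$ as $s\downarrow0$, uniformly in $z$.
\end{proof}

For this $h$ the weighted terms in \eqref{eq:D} are $O(T^{1+\kappa})$. So for $\kappa>0$ the term with $V_\kappa$ is necessary.

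\section{Maximal estimates}\label{sec:max}

\begin{proposition}\label{prop:doob}
For elementary $h$,
\[
\E\sup_{t\geq0}\,[u(t)]_t^p\leq\Big(\frac p{p-1}\Big)^p\,\E\|Au\|_\cE^p .
\]
The same holds for the Gaussian convolution $y$ of an adapted step process $g$ of finite rank with range in $X_1$.
\end{proposition}
\begin{proof}
The process $L_t=\int_{(0,t]\times Z}K(\cdot-s)h(s,z)\,\tmu(ds,dz)$ is a c\`adl\`ag $\cE$-valued martingale with $L_\infty=Au$. For $s\leq t<r$ we have $K(r-s)=K(r-t)e^{-(t-s)A}$. Consequently,
\[
\one_{(t,\infty)}L_t=K(\cdot-t)u(t)\quad\text{in }\cE,\qquad\text{and so}\qquad[u(t)]_t\leq\|L_t\|_\cE .
\]
Doob's inequality gives the claim. In the Gaussian case take $L_t=\int_0^tK(\cdot-s)g(s)\,dW(s)$. The identity then holds a.s.\ for each $t$, and thus for all $t$, since $L$ is continuous in $\cE$ and $y$ is continuous in $X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
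For elementary $h$ the paths of $u$ are c\`adl\`ag in $X_1$. The estimate then follows from Proposition \ref{prop:doob}, \eqref{eq:bracket} and \eqref{eq:JMR}. For general $h$, approximate by Lemma \ref{lem:dense}. Along a subsequence, the convolutions converge a.s., uniformly in $V_\kappa$, and uniformly in $V_0$ away from $t=0$. The limit is the required version.
\end{proof}

The same approximation shows that $u(t)+\int_0^tAu\,ds=\int_{(0,t]\times Z}h\,d\tmu$ for all $t$, almost surely. It also shows that if $A$ has stochastic maximal $L^p$-regularity, then $y$ is continuous in $V_\kappa$ on $[0,\infty)$ and in $V_0$ on $(0,\infty)$, with
\begin{equation}\label{eq:ymax}
\E\sup_{t\geq0}\,[y(t)]_t^p\lesssim\E\|g\|^p_{L^p(\R_+,w_\kappa;\gamma(H,X_{1/2}))}.
\end{equation}

\section{The optimal norm on $L^q$-spaces}\label{sec:Lq}

In this section the hypotheses of Theorem \ref{thm:Lq} are in force, and $X_0$ is identified with a subspace of $L^q(\mathcal O)$. For a predictable $L^q$-valued $\Phi$, put
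\[
\mathsf S(\Phi)=\E\Big\|\Big(\iint|\Phi|^2\,d\nu\,ds\Big)^{1/2}\Big\|_{L^q}^p,\qquad
\mathsf D_m(\Phi)=\E\Big(\iint\|\Phi\|_{L^q}^m\,d\nu\,ds\Big)^{p/m}.
\]
Dirksen's isomorphism \cite[Theorem 1.1]{Dir} contains the bounds
\begin{equation}\label{eq:dirksen}
\mathsf S(\Phi)+\one_{\{q\leq p\}}\mathsf D_q(\Phi)\lesssim\E\Big\|\int\Phi\,d\tmu\Big\|_{L^q}^p\lesssim\mathsf S(\Phi)+\mathsf D_{q_0}(\Phi)+\mathsf D_p(\Phi).
\end{equation}
They are stated there for simple adapted $\Phi$, and extend to the bounded integrands below by approximation.

\begin{proof}[Proof of Theorem \ref{thm:Lq}]
\emph{Upper bound.} Apply \eqref{eq:dirksen} to $\Phi_t(s,z)=K(t-s)h(s,z)$ and integrate in $t$. For fixed $\omega$, view $h(s,\cdot)$ as an element $g(s)$ of $\gamma(L^2(\nu),X_{1/2})$. Let $W$ be a cylindrical Brownian motion on $L^2(\nu)$, defined on another probability space. The square function in $\mathsf S(\Phi_t)$ is comparable to the $L^p$-norm of $\int_0^tK(t-s)g(s)\,dW(s)$. Since $A$ has stochastic maximal $L^p$-regularity by \cite{NVW12},
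\[
\int_0^\infty\mathsf S(\Phi_t)\,dt\lesssim\E\int_0^\infty\|h(s,\cdot)\|^p_{\gamma(L^2(\nu),X_{1/2})}\,ds.
\]
For $m\in\{q_0,p\}$, apply Lemma \ref{lem:dual} with exponent $p/m\geq1$ to $\varphi(s,r)=\int_Zk_{h(s,z)}(r)^m\,\nu(dz)$. Together with \eqref{eq:kx} and \eqref{eq:real}, this gives
\[
\int_0^\infty\mathsf D_m(\Phi_t)\,dt\lesssim\E\int_0^\infty\|h(s,\cdot)\|^p_{L^m(\nu;X_{1-1/m,m})}\,ds.
\]
Proposition \ref{prop:doob} supplies the supremum in \eqref{eq:Lq}. The inequality $\lesssim$ in \eqref{eq:opt} is a special case of \eqref{eq:Lq}.

\emph{Lower bound.} Denote the left-hand side of \eqref{eq:opt} by $c$. Lemma \ref{lem:short} gives $\|f\|^p_{L^p(\nu;V_0)}\lesssim c$. For $t\leq T$, the variable $Au_T(t)$ has the same law as $\xi_t=\int_{(0,t]\times Z}K(r)f(z)\,\tmu(dr,dz)$. Since $\xi$ is a martingale, $\E\|\xi_t\|_0^p$ is nondecreasing, and letting $T\to\infty$ shows that $\sup_t\E\|\xi_t\|_0^p\leq c$. Now use the first inequality in \eqref{eq:dirksen} and let $t\to\infty$. If $q\leq p$, \eqref{eq:real} yields $\|f\|^p_{L^q(\nu;X_{1-1/q,q})}\lesssim c$. In all cases,
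\begin{equation}\label{eq:sq}
\Big\|\Big(\int_Z\int_0^\infty|Ae^{-rA}f(z)|^2\,dr\,\nu(dz)\Big)^{1/2}\Big\|_{L^q}^p\lesssim c .
\end{equation}
The $H^\infty$-calculus gives $X_{1/2}=D(A^{1/2})$ and the square function estimate
\[
\Big\|\Big(\int_0^\infty|Ae^{-rA}x|^2\,dr\Big)^{1/2}\Big\|_{L^q}\simeq\|A^{1/2}x\|_0\simeq\|x\|_{1/2};
\]
see \cite[Section 10.4]{HNVW2} and \cite[1.15.3]{Tri}. Write $f=\sum_i\one_{Z_i}x_i$ with disjoint $Z_i$. Apply this estimate to $x=\sum_i\gamma_i\nu(Z_i)^{1/2}x_i$ and take $q$-th moments. By the Kahane--Khintchine inequalities, the left-hand side of \eqref{eq:sq} is comparable to $\|f\|^p_{\gamma(L^2(\nu),X_{1/2})}$.
\end{proof}

\section{Semilinear equations in critical spaces}\label{sec:nonlinear}

\subsection{Setting and main result}
Let $\mu$ be a Poisson random measure and fix $T\in(0,\infty)$. We consider
\begin{equation}\label{eq:SEE}
du+Au\,dt=F(u)\,dt+(Bu+G(u))\,dW+\int_ZJ(u(t-))(z)\,\tmu(dt,dz),\qquad u(0)=u_0 .
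\end{equation}
Put $D=L^2(\nu;X_{1/2})\cap L^p(\nu;V_0)$ and $Y=X_0\times\gamma(H,X_{1/2})\times D$. A progressively measurable $D$-valued process agrees $dt\otimes\P$-a.e.\ with a predictable one, and its integral against $\tmu$ does not depend on this choice. We always use such a choice. For c\`adl\`ag $u$, the process $J(u(t-))$ is one.

\begin{assumption}\label{ass:nonlinear}\
\begin{enumerate}[(1)]
\item $A$ has deterministic and stochastic maximal $L^p$-regularity.
\item $B\in\mathcal L(X_1,\gamma(H,X_{1/2}))$. For every stopping time $\tau\leq T$ and all progressively measurable $(f,g)\in L^p(\Omega;L^p(0,\tau,w_\kappa;X_0\times\gamma(H,X_{1/2})))$, the equation
\[
dv+Av\,dt=f\,dt+(Bv+g)\,dW,\qquad v(0)=0,
\]
has a unique strong solution on $[0,\tau]$ in $L^p(\Omega;L^p(0,\tau,w_\kappa;X_1))$. Its norm is bounded by a constant, independent of $\tau$, times the norm of $(f,g)$.
\item For some $\rho>0$ and $\beta=1-\frac\rho{\rho+1}\frac{1+\kappa}p$, the map $N=(F,G,J)\colon X_1\to Y$ satisfies
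\[
\|N(x)-N(x')\|_Y\leq\eps\|x-x'\|_1+L\big(1+\|x\|_\beta^\rho+\|x'\|_\beta^\rho\big)\|x-x'\|_\beta .
\]
\item If $\kappa>0$, then $\|J(x)-J(x')\|_{L^p(\nu;V_\kappa)}\leq L\|x-x'\|_\theta$ for some $\theta\in(1-\frac{1+\kappa}p,1-\frac\kappa p)$.
\end{enumerate}
\end{assumption}

Parts (1) and (2) involve only Gaussian noise. Part (2) is the usual maximal regularity hypothesis on the pair $(A,B)$, and follows from (1) if $B$ is zero or small. The value of $\beta$ is the critical one of \cite{PSW,AV1}; smaller values are included since $X_\beta\hookrightarrow X_{\beta'}$ for $\beta'\leq\beta$. Part (4) accounts for the unweighted term in \eqref{eq:D}.

A \emph{local solution} is a pair $(u,\tau)$ with the following properties. The time $\tau\leq T$ is a stopping time, and $u$ is adapted and c\`adl\`ag in $V_\kappa$ on $[0,\tau]$. Almost surely, $u\in L^p(0,\tau,w_\kappa;X_1)$ and the integrated form of \eqref{eq:SEE} holds in $X_0$ on $[0,\tau]$. The integrals exist by \eqref{eq:interp} below.

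\begin{theorem}\label{thm:nonlinear}
There is an $\eps_0>0$, independent of $L$ and $u_0$, with the following property. Let Assumption \ref{ass:nonlinear} hold with $\eps\leq\eps_0$, and let $u_0\in L^p(\Omega;V_\kappa)$ be $\mathcal F_0$-measurable. Then there are a process $u$ and stopping times $0<\sigma_1\leq\sigma_2\leq\dots\leq T$, with limit $\sigma$, such that:
\begin{enumerate}[(1)]
\item each $(u,\sigma_n)$ is a local solution, and $u$ is c\`adl\`ag in $V_0$ on $(0,\sigma_n]$;
\item for every local solution $(u',\tau)$, almost surely $\tau\leq\sigma_n$ for some $n$, and $u'=u$ on $[0,\tau]$;
\item almost surely on $\{\sigma<T\}$, $\|u\|_{L^{p(\rho+1)}(0,\sigma,w_\kappa;X_\beta)}=\infty$;
\item almost surely on $\{\sigma<T\}$, the set $u([0,\sigma))$ is not relatively compact in $V_\kappa$. In particular, $\lim_{t\uparrow\sigma}u(t)$ does not exist in $V_\kappa$.
\end{enumerate}
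\end{theorem}

For $J=0$, results of this form are due to Agresti and Veraar \cite{AV1,AV2,AVsurvey}. We use a truncation of the kind employed in \cite{Hor,AV1}. It involves only integral norms in time, and these do not jump.

\subsection{Proof of Theorem \ref{thm:nonlinear}}
For $\alpha\in(1-\frac{1+\kappa}p,1]$, define $p_\alpha\in[p,\infty)$ by $1-\alpha=(1+\kappa)(\frac1p-\frac1{p_\alpha})$. Then $p_1=p$, $p_\beta=p(\rho+1)$ and $p_\theta>p(1+\kappa)$. By reiteration,
\begin{equation}\label{eq:interp}
\|x\|_\alpha\lesssim\|x\|_{V_\kappa}^{1-p/p_\alpha}\|x\|_1^{p/p_\alpha}.
\end{equation}
For an interval $I\subseteq(0,T]$ we use the pathwise norms
\begin{gather*}
\|v\|_{\cX(I)}=\sum_{\alpha\in\{1,\beta,\theta\}}\|v\|_{L^{p_\alpha}(I,w_\kappa;X_\alpha)},\qquad
\|v\|_{\cM(\tau)}=\|v\|_{\cX(0,\tau)}+\sup_{0\leq t\leq\tau}[v(t)]_t,\\
\|(f,g,h)\|_{\cY(I)}=\|(f,g,h)\|_{L^p(I,w_\kappa;Y)}+\|h\|_{L^p(I\times Z;V_\kappa)}.
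\end{gather*}
If $\kappa=0$, the term with $\theta$ and the last term of the $\cY$-norm are omitted.

\subsubsection{The linear equation}
Let $\tau\leq T$ be a stopping time. We claim that
\begin{equation}\label{eq:lin}
du+Au\,dt=f\,dt+(Bu+g)\,dW+\int_Zh\,\tmu(dt,dz),\qquad u(0)=u_0,
\end{equation}
has a unique solution on $[0,\tau]$ in $L^p(\Omega;L^p(0,\tau,w_\kappa;X_1))$. We also claim that it is c\`adl\`ag in $V_\kappa$, and in $V_0$ for $t>0$, and that
\begin{equation}\label{eq:linest}
\|u\|_{L^p(\Omega;\cM(\tau))}\leq C_0\big(\|u_0\|_{L^p(\Omega;V_\kappa)}+\|(f,g,h)\|_{L^p(\Omega;\cY(0,\tau))}\big),
\end{equation}
with $C_0$ independent of $\tau$.

Let $v_0$ be the sum of $e^{-tA}u_0$ and the convolution \eqref{eq:u} of $\one_{(0,\tau]}h$. By \eqref{eq:bracket} and Theorems \ref{thm:equiv} and \ref{thm:max}, $v_0$ has the stated regularity and bounds. A process $u$ solves \eqref{eq:lin} if and only if $v=u-v_0$ solves the equation in Assumption \ref{ass:nonlinear}(2), with $g+Bv_0$ in place of $g$. This gives existence, uniqueness and the bound in $L^p(w_\kappa;X_1)$.

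On $[0,\tau]$, $v$ is the sum of the deterministic convolution of $\one_{(0,\tau]}f$ and the Gaussian convolution of $\one_{(0,\tau]}(Bu+g)$. Indeed, the difference solves $v'+Av=0$ pathwise, with initial value $0$. The supremum of the first convolution is controlled by weighted maximal regularity and the trace theorem \cite{PS}, and that of the second by \eqref{eq:ymax}. The remaining terms of the $\cX$-norm are handled by \eqref{eq:interp}. This proves the claim. We set $\eps_0=1/(12C_0)$.

\subsubsection{Estimating the nonlinearity}
Let $I\subseteq(0,T]$ have length at most $\eta$, and let $\|v\|_{\cX(I)},\|v'\|_{\cX(I)}\leq2\lambda$. H\"older's inequality gives
\begin{gather}
\|v\|_{L^p(I,w_\kappa;X_\beta)}\leq(T^\kappa\eta)^{\frac1p-\frac1{p_\beta}}\|v\|_{\cX(I)},\notag\\
\|v\|_{L^p(I;X_\theta)}\leq\Big(\int_0^\eta t^{-\frac{\kappa p}{p_\theta-p}}\,dt\Big)^{\frac1p-\frac1{p_\theta}}\|v\|_{\cX(I)}.\label{eq:theta}
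\end{gather}
The integral is finite since $p_\theta>p(1+\kappa)$. Using $p_\beta=p(\rho+1)$ and H\"older's inequality once more, we find
\begin{equation}\label{eq:lip}
\|N(v)-N(v')\|_{\cY(I)}\leq\ell\,\|v-v'\|_{\cX(I)},\qquad\ell=\eps+2L(2\lambda)^\rho+o(\eta^0),
\end{equation}
where $o(\eta^0)$ tends to zero as $\eta\downarrow0$. Fix $\lambda,\eta>0$ such that $\ell\leq1/(6C_0)$.

\subsubsection{Existence}
Start with $\sigma_0=0$. Suppose that $(u,\sigma_n)$ is a local solution with $u\in L^p(\Omega;\cM(\sigma_n))$ and $N(u)\in L^p(\Omega;\cY(0,\sigma_n))$. Let $b=(\sigma_n+\eta)\wedge T$ and $\chi(x)=\min\{1,(2-x)_+\}$. For progressively measurable $v\in L^p(\Omega;\cX(0,T))$, put $\Theta_v(t)=\chi(\lambda^{-1}\|v\|_{\cX(\sigma_n,t)})$ and
\[
\cN(v)=\one_{(0,\sigma_n]}N(u)+\one_{(\sigma_n,b]}\big(N(0)+\Theta_v\,(N(v)-N(0))\big).
\]
Let $\tau_v$ be the first time in $[\sigma_n,b]$ at which $\|v\|_{\cX(\sigma_n,t)}=2\lambda$, or $\tau_v=b$ if there is none. Fix $\omega$ and suppose, by symmetry, that $\tau_{v'}\leq\tau_v$. On $(\sigma_n,b]$,
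\[
\cN(v)-\cN(v')=(\Theta_v-\Theta_{v'})(N(v)-N(0))+\Theta_{v'}(N(v)-N(v')).
\]
The first term vanishes after $\tau_v$, the second vanishes after $\tau_{v'}$, and $|\Theta_v-\Theta_{v'}|\leq\lambda^{-1}\|v-v'\|_{\cX(0,T)}$. By \eqref{eq:lip},
\[
\|\cN(v)-\cN(v')\|_{\cY(0,T)}\leq3\ell\,\|v-v'\|_{\cX(0,T)}.
\]
Map $v$ to the solution of \eqref{eq:lin} on $[0,T]$ with data $u_0$ and $\cN(v)$. By \eqref{eq:linest}, this map is a contraction with constant $\frac12$. Its fixed point agrees with $u$ on $[0,\sigma_n]$, by uniqueness for \eqref{eq:lin}, and we call it $u$ again. Put
\[
\sigma_{n+1}=\inf\{t>\sigma_n:\|u\|_{\cX(\sigma_n,t)}\geq\lambda\}\wedge b .
\]
Then $\cN(u)=N(u)$ on $(0,\sigma_{n+1}]$, which completes the induction. Since $\sigma_1>0$, part (1) follows.

If $\sigma_n<T$ for all $n$, then only finitely many steps have length $\eta$. Hence $\|u\|_{\cX(\sigma_n,\sigma_{n+1})}=\lambda$ for all large $n$, and
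\begin{equation}\label{eq:blow}
\|u\|_{\cX(0,\sigma)}=\infty\qquad\text{a.s.\ on }\{\sigma_n<T\text{ for all }n\}.
\end{equation}

\subsubsection{Uniqueness}
Let $(u',\tau)$ be a local solution, and let $\tau_k$ be the minimum of $\tau$ and the first time at which $\|u'\|_{\cX(0,t)}=k$. Suppose that $u'=u$ on $[0,\tau_k\wedge\sigma_n]$, which is true for $n=0$. Let $\zeta$ be the minimum of $\tau_k$, $\sigma_{n+1}$, and the first time after $\sigma_n$ at which $\|u'\|_{\cX(\sigma_n,t)}=2\lambda$.

On $[0,\zeta]$, the difference $u-u'$ solves \eqref{eq:lin} with initial value zero and data $N(u)-N(u')$. These data vanish before $\sigma_n$. By \eqref{eq:linest} and \eqref{eq:lip},
\[
\|u-u'\|_{L^p(\Omega;\cM(\zeta))}\leq\tfrac16\|u-u'\|_{L^p(\Omega;\cX(0,\zeta))}<\infty,
\]
so $u'=u$ on $[0,\zeta]$. As $\|u\|_{\cX(\sigma_n,\sigma_{n+1})}\leq\lambda$, we must have $\zeta=\tau_k\wedge\sigma_{n+1}$. By induction, and by letting $k\to\infty$, we get $u'=u$ on $[0,\tau\wedge\sigma_n]$ for all $n$. Since $\|u'\|_{\cX(0,\tau)}<\infty$, \eqref{eq:blow} excludes that $\tau>\sigma_n$ for all $n$. This proves (2).

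\subsubsection{Blow-up criteria}
Let $\tau\leq\sigma_n$ be a stopping time, and write $R(\tau)=\|u\|^{\rho+1}_{L^{p_\beta}(0,\tau,w_\kappa;X_\beta)}$. Then
\[
\|N(u)\|_{\cY(0,\tau)}\leq2\eps_0\|u\|_{\cX(0,\tau)}+C(1+R(\tau)).
\]
For the $Y$-norm this follows from Assumption \ref{ass:nonlinear}(3) and $\|x\|_\beta\leq1+\|x\|_\beta^{\rho+1}$. For the unweighted term, use \eqref{eq:theta} on a short interval $(0,\eta')$, and $\|x\|_\theta\leq\eps'\|x\|_1+C_{\eps'}\|x\|_\beta$ with small $\eps'$ on $(\eta',T)$. Inserting this into \eqref{eq:linest} and absorbing gives
\begin{equation}\label{eq:apriori}
\|u\|_{L^p(\Omega;\cM(\tau))}\leq C_1\big(1+\|R(\tau)\|_{L^p(\Omega)}\big),
\end{equation}
with $C_1$ independent of $n$ and $\tau$.

To prove (3), let $\tau_k$ be the minimum of $\sigma$ and the first time at which $R(t)=k$. Apply \eqref{eq:apriori} to $\tau_k\wedge\sigma_n$ and let $n\to\infty$. This gives $\|u\|_{\cX(0,\tau_k)}<\infty$ a.s. By \eqref{eq:blow}, $\tau_k<\sigma$ a.s.\ on $\{\sigma<T\}$, for every $k$. This is (3).

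To prove (4), let $a>0$, and let $O_k$ be the open subset of $V_\kappa$ consisting of all $x=x'+x''$ with $\|x'\|_{V_\kappa}<a$ and $\|x''\|_1\leq k$. For $x\in O_k\cap X_1$, \eqref{eq:interp} applied to $x'$ gives
\[
\|x\|_\beta^{\rho+1}\leq C_2a^\rho\|x\|_1+C_{a,k},
\]
with $C_2$ independent of $a$ and $k$. Fix $a$ such that $C_1C_2a^\rho\leq\frac12$. Now let $\tau_k$ be the minimum of $\sigma$ and the first exit time of $u$ from $O_k$. Then
\[
R(\tau_k\wedge\sigma_n)\leq C_2a^\rho\|u\|_{\cX(0,\tau_k\wedge\sigma_n)}+C'_{a,k}.
\]
We absorb this in \eqref{eq:apriori} and conclude as before that $\tau_k<\sigma$ a.s.\ on $\{\sigma<T\}$, for every $k$. The sets $O_k$ increase and cover $V_\kappa$, because $X_1$ is dense. Hence every relatively compact set lies in one of them, and the first assertion of (4) follows. The second follows because a c\`adl\`ag path with a limit at $\sigma$ has relatively compact range. \qed

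\subsection{The Navier--Stokes equations}
Solutions of the Navier--Stokes equations with jump noise in Lebesgue spaces were constructed in \cite{FRS,MS,ZBL}; for the tamed equations in $L^3$, see \cite{PK}. Theorem \ref{thm:nonlinear} gives access to the critical Besov scale. Let $\Pi$ be the Helmholtz projection on $\mathbb T^3$, and consider
\begin{equation}\label{eq:NS}
du=\big(\Delta u-\Pi\operatorname{div}(u\otimes u)\big)\,dt+\int_Z\Pi\big[(1+c(z))\,u(t-,\cdot+\xi(z))-u(t-)\big]\,\tmu(dt,dz),
\end{equation}
with measurable $\xi\colon Z\to\R^3$ and $c\colon Z\to C^2(\mathbb T^3)$. All function spaces below consist of divergence-free vector fields on $\mathbb T^3$.

\begin{corollary}\label{cor:NS}
Let $p\in(2,\infty)$ and $q\in[2,6)$ satisfy $1-\frac1p\leq\frac3q\leq2-\frac2p$, and put $\alpha=3-\frac3q-\frac2p$. Suppose that
\[
\int_Z\big(\min\{|\xi|^2,1\}+\|c\|_{C^2}^2+\|c\|_{C^2}^p\big)\,d\nu<\infty .
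\]
Then the conclusions of Theorem \ref{thm:nonlinear} hold for \eqref{eq:NS} with $\kappa=0$, $\rho=1$, $X_0=H^{-\alpha,q}$, $X_1=H^{2-\alpha,q}$ and $V_0=B^{3/q-1}_{q,p}$.
\end{corollary}

The choice $p=q=3$ covers initial values in $L^3$, and $q>3$ gives spaces of negative smoothness. No smallness of the noise is required.

\begin{proof}
Take $A=1-\Delta$, $F(u)=u-\Pi\operatorname{div}(u\otimes u)$ and $B=G=0$. The operator $A$ has a bounded $H^\infty$-calculus of angle $0$, and $X_0$ is isomorphic to a closed subspace of an $L^q$-space. Hence parts (1) and (2) of Assumption \ref{ass:nonlinear} hold.

Here $\beta=1-\frac1{2p}$ and $X_\beta=H^{3/q-1+1/p,q}$. With $m=3p/(p-1)$, the conditions on $p$ and $q$ say that $m/2\leq q\leq m$. Sobolev embedding gives $X_\beta\hookrightarrow L^m$ and $L^{m/2}\hookrightarrow H^{1-\alpha,q}$. This proves the required estimate for $F$.

The jump coefficient is linear, and we split it into two parts. The part $\Pi[c(z)u(\cdot+\xi(z))]$ is bounded on $V_0$ with norm $\lesssim\|c(z)\|_{C^2}$. Since $X_\beta\hookrightarrow V_0\hookrightarrow X_{1/2}$, it defines a bounded map from $X_\beta$ to $D$. The other part is $v_z=u(\cdot+\xi(z))-u$. It satisfies
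\[
\|v_z\|_{1/2}\lesssim|\xi(z)|\,\|u\|_1,\qquad\|v_z\|_{V_0}\lesssim\|v_z\|_{1/2}^{2/p}\|v_z\|_1^{1-2/p}\lesssim|\xi(z)|^{2/p}\|u\|_1 .
\]
Its $D$-norm over $\{|\xi|\leq a\}$ is therefore $\lesssim(e_a^{1/2}+e_a^{1/p})\|u\|_1$, where $e_a=\int_{\{|\xi|\leq a\}}|\xi|^2\,d\nu$. As $e_a\to0$ for $a\downarrow0$, this is at most $\eps_0\|u\|_1$ for small $a$. The set $\{|\xi|>a\}$ has finite measure, and on it $\|v_z\|_{V_0}\lesssim\|u\|_\beta$. Thus Assumption \ref{ass:nonlinear}(3) holds with $\eps=\eps_0$.
\end{proof}

\end{document}
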